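\documentclass[aps,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Env}{\mathcal{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{The free energy requirements of organisms in unknown environments;
implications for evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wolpert derived the minimal free energy that an organism needs to run a
stochastic map $\pi$ from sensor inputs to actuator outputs, assuming that the
organism is built for the distribution of its inputs. Here I remove that
assumption. For every $\pi$ on finite spaces, I show that processing $n$
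independent inputs from an unknown distribution requires, in the worst case,
an additional free energy of $kT[\kappa\ln n+\mu\ln\ln n+O(1)]$, and that this
amount suffices. The coefficient $\kappa$ is a multiple of $1/4$ and $\mu$ is
an integer. Both are given explicitly by the zeros of $\pi$ and the linear
dependencies among its columns. The additional cost stays bounded exactly when
every input can produce an output that no other input can. The optimum is
attained by an organism that stores only a table of counts and dissipates
nothing until it clears that table. I end by discussing what this implies for
selection between specialists and generalists.
\end{abstract}

\maketitle

\section{Introduction}

An organism spends free energy whenever it turns what it senses into what it
does. How much it must spend depends on the statistics of what it senses, and
those statistics are usually not settled when the organism is built. In this
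paper I calculate the thermodynamic price of not knowing them.

Landauer and Bennett related the work cost of a computation to the information
it discards~\cite{landauer,bennett}. Nonequilibrium statistical physics has
since made that relation precise~\cite{esposito,parrondo}.
Wolpert~\cite{wolpert} applied it to an organism that maps inputs $x$, drawn
from a distribution $p$, to outputs $y$, drawn from $\pi(y\mid x)$. He showed
that the minimal expected work is the change in expected energy plus
$kT[S(X)-S(Y)]$, and he constructed a process that attains it. That process has
$p$ built into its Hamiltonians. He also pointed out that it dissipates work
in other environments, and that an organism facing a random environment does
worse on average than one that is told which environment it is in.

The dissipation caused by building in the wrong distribution is now called the
mismatch cost~\cite{kolchinsky}, and it has been studied for randomly chosen
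initial distributions~\cite{korbel}. Recently Yousef, Ansbacher and
Wolpert~\cite{yousef} solved the worst-case problem for one use of a map. They
showed that the smallest worst-case mismatch cost is $kT\max_p S_p(X\mid Y)$.
Using their device $n$ times gives a worst-case cost proportional to $n$.

An organism that receives many inputs from one environment can do better,
because it can learn. Protocols that do not depend on the input state are
known for work extraction~\cite{watanabetakagi} and for implementing many
copies of a channel~\cite{fbb}. In particular, Faist~\cite{faist} constructed
one protocol whose work per copy tends to the input-specific optimum for every
independent and identically distributed (i.i.d.) input, even for
time-covariant quantum channels. So the cost of ignorance is $o(n)$.

Sharper results are available for work extraction and erasure, where the
output is independent of the input. There the excess work corresponds to the
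redundancy of a universal code~\cite{touzo,merhav}. For i.i.d.\ sources that
redundancy is $\frac{|X|-1}{2}\ln n+O(1)$~\cite{kt,xiebarron}. To my knowledge,
the cost of ignorance has not been determined for general maps, whose outputs
carry partial information about their inputs.

The contributions of this paper are as follows.
\begin{enumerate}
\item For every finite stochastic map $\pi$, I determine the minimal
worst-case excess work over $n$ rounds up to an additive constant. In units of
$kT$ it is
\begin{equation}
\kappa\ln n+\mu\ln\ln n+O(1),\qquad
\kappa=\max_{A}\left[\frac{|A|-r(A)}{2}+\frac{|X|-|A|}{4}\right].
\end{equation}
The maximum is over sets of inputs $A$ that can produce every output, and
$r(A)$ is the rank of the corresponding columns of $\pi$. The integer $\mu$ is
read off from the maximizing sets (Theorem~\ref{thm:main}).

\item I construct an organism that attains this value. It answers each input
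before reading the next and uses $O(\ln n)$ bits of memory. In every
environment it is thermodynamically reversible until its final reset.

\item I show that the usual rule of $\frac12\ln n$ per unidentifiable parameter
is correct when no input is allowed to be rare, but fails in general. A noisy
binary relay has no unidentifiable parameter, yet costs $\frac14\ln n$. A
graded response to a three-level sensor costs $\frac12\ln n+\ln\ln n$. I also
characterize the maps whose cost stays bounded.
\end{enumerate}

Several of the tools are borrowed. Lower bounds by averaging over environments,
and upper bounds by the Jeffreys mixture, are standard in universal
coding~\cite{davisson,kt,xiebarron}. Bounds on mutual information through the
prior mass of Hellinger balls appear in~\cite{haussler}. The uniformity of a
string given its counts underlies enumerative coding~\cite{enumerative}.
Expansions with $\ln n$ and $\ln\ln n$ terms are familiar from singular
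learning theory~\cite{swatanabe}, where the true distribution is fixed. Here
the worst environment may vary with $n$, so the estimates must be uniform. The
main new step is a uniform estimate, sharp up to a constant factor, of how much
a stochastic map can concentrate the Jeffreys prior
(Proposition~\ref{prop:conc}).

Section~\ref{sec:prelim} collects notation and the thermodynamic facts I use.
Section~\ref{sec:org} defines the problem, constructs the organism and proves
the main theorem. Section~\ref{sec:bio} draws the biological conclusions. The
longer estimates are in the appendices.

\section{Formal Preliminaries}
\label{sec:prelim}

\subsection{General Notation}

The input space $X$ and output space $Y$ are finite, and $d=|X|\ge2$. I write
$\pi_x\in\R^Y$ for the column $\pi(\cdot\mid x)$, and $\pi p=\sum_xp(x)\pi_x$.
Outputs that no input can produce are deleted from $Y$. An \emph{environment}
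is an element $p$ of the simplex $\Delta$ of distributions over $X$.

Entropy, relative entropy and mutual information are written $S$, $D$ and $I$,
in nats. The $n$-fold products of $p$ and $\pi$ are $p^n$ and $\pi^n$. A
\emph{prior} $w$ is a probability measure over environments, $\Theta$ is a
random environment drawn from it, and $Q_w=\int p^n\,dw(p)$. Square roots and
squares of vectors are taken entry by entry. The maximum norm is
$\|\cdot\|_\infty$ and the Euclidean norm is $\|\cdot\|$.

The letters $c$ and $C$ denote positive constants that may change from line to
line. They, and the constants in $O(\cdot)$, may depend on $\pi$ and on the set
of allowed environments, but not on $n$ or $p$. I write $f\asymp g$ when
$cg\le f\le Cg$. Asymptotic statements are for large $n$.

\subsection{The Second Law and Guided Quenching}

I use the physical setting of~\cite{wolpert}. There is one heat bath, at
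temperature $T$. Information is held in registers whose macrostates have equal
internal entropies, and the registers do not interact at the start or end of a
process. Every register has a blank state of energy zero. An input $x$ has
energy $H_{in}(x)$, an output $y$ has energy $H_{out}(y)$, and memory states
have energy zero.

Two physical facts are needed. The first is the second law: for any initial
distribution, the expected work is at least the increase in expected energy
minus $kT$ times the increase in entropy~\cite{esposito,parrondo}. For one use
of $\pi$ in environment $p$, this lower bound is
\begin{equation}
\Omega^\pi_p=\E_{\pi p}(H_{out})-\E_p(H_{in})+kT\,[S(p)-S(\pi p)].
\label{eq:omega}
\end{equation}
It is attained when $p$ is known~\cite{wolpert}.

The second is the availability of Wolpert's \emph{guided quenching} (GQ)
processes. A GQ process updates a register $a$ while a guide register $b$ is
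held fixed. It quenches the Hamiltonian of $a$ to $-kT\ln\rho(a\mid b)$ and lets
$a$ thermalize. It then changes the Hamiltonian quasi-statically to
$-kT\ln\tau(a\mid b)$, and finally quenches back. The new value of $a$ is a
sample of $\tau(\cdot\mid b)$. The quasi-static stage costs no work, since both
of its endpoints have partition function one. Adding up the two quenches, the
expected work from the state $(a,b)$ is the expected change in energy plus
\begin{equation}
-kT\ln\rho(a\mid b)-kT\,S\big(\tau(\cdot\mid b)\big).
\label{eq:gq}
\end{equation}
As in~\cite{wolpert}, quasi-static driving and infinite energies are
idealizations.

I use two special cases. \emph{Writing} a sample of $\tau$ into a blank
register contributes only the second term of Eq.~\eqref{eq:gq}. \emph{Erasing}
a register contributes only the first. Writing or erasing a function of the
guide therefore contributes nothing. With a scratch register, any invertible
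update of a memory is free.

\subsection{Statistically Indistinguishable Distributions}

For a finite set $Z$ and a vector $b\in\R^Z$, the \emph{cell} with center $b$
is the set of distributions $\theta$ over $Z$ with
$\|\sqrt{n\theta}-b\|_\infty\le1$. Roughly, $n$ samples suffice to locate a
distribution to within a few cells, but no better. The following lemma, proven
in Appendix~A, makes this precise.

\begin{lemma}
\label{lem:cells}
Let $w$ be a probability measure on distributions over $Z$. Let $\Theta$ be
drawn from $w$, and let $Z^n$ be $n$ independent samples of $\Theta$.
\begin{enumerate}
\item If every cell has $w$-measure at most $J$, then for every distribution
$\nu$ over $Z$,
\[
D\Big(\nu^n\,\Big\|\int\theta^n\,dw(\theta)\Big)\ge-\ln J-C,
\]
where $C$ depends only on $|Z|$.
\item If one cell has $w$-measure one, then $I(\Theta;Z^n)\le16|Z|$.
\end{enumerate}
\end{lemma}

\section{Organisms}
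\label{sec:org}

\subsection{The Inputs and Outputs of an Organism over Many Rounds}

\begin{definition}
An \emph{$n$-round organism} for $\pi$ is a physical process with the following
properties.
\begin{enumerate}
\item It starts with a string $x^n$ in its input registers, and with blank
output registers and memory.
\item For every $x^n$, it ends with blank input registers and memory, and with
outputs $y^n$ distributed as $\pi^n(y^n\mid x^n)$.
\item Its driving protocol depends on neither $x^n$ nor the environment, and
returns the Hamiltonian to its initial form.
\end{enumerate}
\end{definition}

The organism may read its inputs in any order and use any amount of memory.
It may measure, learn and apply feedback, provided that the apparatus for doing
so is counted as part of the memory.

Let $W(x^n)$ be the expected work on input $x^n$. The work dissipated in
environment $p$, in units of $kT$, is
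\begin{equation}
\sigma(p)=\frac{\E_{p^n}(W)-n\,\Omega^\pi_p}{kT}\ \ge0.
\end{equation}
For a set $\Env\subseteq\Delta$ of possible environments, define
\begin{equation}
R_n(\pi,\Env)=\inf_{\text{organisms}}\ \sup_{p\in\Env}\ \sigma(p).
\end{equation}
So $kT\,R_n$ is the least allowance of free energy, beyond $n\Omega^\pi_p$, that
suffices in every environment of $\Env$. Wolpert's result says that $R_n=0$
when $\Env$ is a single point. The problem solved in~\cite{yousef} is that of
$R_1(\pi,\Delta)$.

\subsection{The Thermodynamics of a Counting Organism}

Fix a prior $w$ for which $Q_w$ has full support. The \emph{counting organism}
with prior $w$ has a memory consisting of counters $N(x,y)$, initially zero.
It performs steps 1--3 in each round $t$, and step 4 after the last round.
\begin{enumerate}
\item Write $y_t$, guided by $x_t$, with $\tau=\pi(\cdot\mid x_t)$.
\item Add one to $N(x_t,y_t)$, guided by $(x_t,y_t)$.
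\item Erase $x_t$, guided by $(N,y_t)$, with
$\rho(x\mid N,y)=N(x,y)/\sum_{x'}N(x',y)$.
\item Erase $N$, guided by $y^n$, with $\rho$ equal to the conditional
distribution of $N$ given $y^n$ when the inputs are drawn from $Q_w$.
\end{enumerate}
The memory has $O(\ln n)$ bits, and only step 4 depends on $w$.

\begin{proposition}
\label{prop:count}
In every environment $p$, the counting organism dissipates no work before
step 4. Its total dissipation is
\begin{equation}
\sigma(p)=D(p^n\|Q_w)-D\big((\pi p)^n\,\|\,\pi^nQ_w\big).
\label{eq:mismatch}
\end{equation}
\end{proposition}

\begin{proof}
I omit the changes in energy, which add up to the energy terms of
Eq.~\eqref{eq:omega}, and measure work in units of $kT$. Let $N_s$ be the table
after $s$ rounds. The probabilities used in step 3 during those rounds multiply
to
\[
\frac{\prod_{x,y}N_s(x,y)!}{\prod_y\big(\sum_xN_s(x,y)\big)!}.
\]
This is the reciprocal of the number of strings $x^s$ that have table $N_s$
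jointly with $y^s$. Under any mixture of i.i.d.\ inputs, those strings are
equally likely given $y^s$. So the product equals $\Pr(x^s\mid N_s,y^s)$, both
in environment $p$ and under $Q_w$.

By Eq.~\eqref{eq:gq}, the expected work in the first $s$ rounds is therefore
\[
-S(Y^s\mid X^s)+S(X^s\mid N_s,Y^s)=S(X^s)-S(N_s,Y^s).
\]
This is the drop in entropy of the registers, so nothing has been dissipated.

Including step 4, the probabilities of all the erasures multiply to the
posterior $Q_w(x^n)\pi^n(y^n\mid x^n)/[\pi^nQ_w](y^n)$. The contribution of the
factor $\pi^n(y^n\mid x^n)$ cancels that of step 1 in expectation. What remains
is
\[
-\E\ln Q_w(X^n)+\E\ln[\pi^nQ_w](Y^n).
\]
Subtracting $n[S(p)-S(\pi p)]$ gives Eq.~\eqref{eq:mismatch}.
\end{proof}

Equation~\eqref{eq:mismatch} is the mismatch cost of~\cite{kolchinsky} for the
built-in distribution $Q_w$. The proposition shows that it can be reached one
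round at a time and with a small memory.

\subsection{Unknown Environments and Dissipated Work}

The next bound applies to all organisms. It is the $n$-round form of the
averaging inequality in Section~III\,C of~\cite{wolpert}.

\begin{lemma}
\label{lem:lower}
For every $n$-round organism and every prior $w$,
\[
\int\sigma(p)\,dw(p)\ge I(\Theta;X^n)-I(\Theta;Y^n).
\]
\end{lemma}

\begin{proof}
Expected work is linear in the input distribution, so
$\int\E_{p^n}(W)\,dw=\E_{Q_w}(W)$. Apply the second law to $Q_w$ and subtract
$n\int\Omega^\pi_p\,dw$. The energy terms are linear and cancel. After dividing
by $kT$, the remainder is
\[
\Big[S(Q_w)-n\!\int\! S(p)\,dw\Big]-\Big[S(\pi^nQ_w)-n\!\int\! S(\pi p)\,dw\Big].
\]
The two brackets are the two mutual informations.
\end{proof}

So an organism pays for whatever its inputs reveal about the environment and
its outputs do not. To make the upper and lower bounds meet, I use a prior that
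spreads its mass evenly over cells. Call a prior $w$ on $\Env$ \emph{regular}
if $Q_w$ has full support and, for all $n$,
\begin{enumerate}
\item[(a)] every cell of distributions over $X$ has $w$-measure at most
$Cn^{-(d-1)/2}$;
\item[(b)] $D(p^n\|Q_w)\le\frac{d-1}{2}\ln n+C$ for every $p\in\Env$.
\end{enumerate}
Let $J_n(w)$ be the supremum, over cells of distributions over $Y$, of the
probability that $\pi\Theta$ lies in the cell.

\begin{proposition}
\label{prop:reduce}
If $w$ is a regular prior on $\Env$, then
\[
R_n(\pi,\Env)=\ln\big[n^{(d-1)/2}J_n(w)\big]+O(1).
\]
The counting organism with prior $w$ attains this value up to $O(1)$.
\end{proposition}

\begin{proof}
For the upper bound, use Eq.~\eqref{eq:mismatch}. By (b), the first term is at
most $\frac{d-1}{2}\ln n+C$. By Lemma~\ref{lem:cells}(1), applied to the law of
$\pi\Theta$, the subtracted divergence is at least $-\ln J_n(w)-C$.

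For the lower bound, choose an output cell that contains $\pi\Theta$ with
probability at least $J_n(w)/2$. Let $w'$ be $w$ conditioned on that event. By
(a), each input cell has $w'$-measure at most $Cn^{-(d-1)/2}/J_n(w)$. Under
$w'$, Lemma~\ref{lem:cells}(1) then gives
\[
I(\Theta;X^n)=\int D(p^n\|Q_{w'})\,dw'(p)\ge\ln\big[n^{(d-1)/2}J_n(w)\big]-C.
\]
Lemma~\ref{lem:cells}(2) gives $I(\Theta;Y^n)\le16|Y|$. Now apply
Lemma~\ref{lem:lower} to $w'$.
\end{proof}

The \emph{Jeffreys prior} $w_J$ is the Dirichlet$(\frac12,\dots,\frac12)$
distribution on $\Delta$. Under it, $\sqrt\Theta$ is uniform on the positive
part of the unit sphere, which gives (a). Property (b) follows from the
Krichevsky--Trofimov bound~\cite{kt,xiebarron}, which states that
$Q_{w_J}(x^n)\ge c\,n^{-(d-1)/2}p^n(x^n)$ for all $n$, $p$ and $x^n$, with $c$
depending only on $d$. So $w_J$ is regular on $\Delta$, and it remains to
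evaluate $J_n(w_J)$.

\subsection{Optimal Organisms}

For $A\subseteq X$, let $r(A)$ be the dimension of the span of
$\{\pi_x:x\in A\}$.

\begin{definition}
\label{def:km}
A set $A\subseteq X$ is a \emph{cover} if for every $y\in Y$ there is an
$x\in A$ with $\pi(y\mid x)>0$. Put
\begin{equation}
\kappa(A)=\frac{|A|-r(A)}{2}+\frac{d-|A|}{4},\qquad
\kappa=\max_{\text{covers }A}\kappa(A).
\end{equation}
A cover that attains the maximum is \emph{critical}.

A step $A\subsetneq A'$ is \emph{balanced} if there are numbers $t_x>0$, one
for each $x\in A'\setminus A$, such that $\sum_{x\in A'\setminus A}t_x\pi_x$
lies in the span of $\{\pi_x:x\in A\}$. Let $\mu$ be the largest number of
balanced steps $A_{j-1}\subsetneq A_j$ in a chain
$A_0\subsetneq\dots\subsetneq A_q$ of critical covers, with $q\ge0$.
\end{definition}

The following estimate is proven in Appendices~B and~C.

\begin{proposition}
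\label{prop:conc}
For every $\pi$, \ $n^{(d-1)/2}J_n(w_J)\asymp n^\kappa(\ln n)^\mu$.
\end{proposition}

For comparison, I also consider the set $\Delta_\delta$ of environments in which
every input has probability at least $\delta$.

\begin{theorem}
\label{thm:main}
Let $\pi$ be any stochastic map between finite spaces.
\begin{enumerate}
\item If the environment is unrestricted, then
\begin{equation}
R_n(\pi,\Delta)=\kappa\ln n+\mu\ln\ln n+O(1).
\label{eq:main}
\end{equation}
The counting organism with the Jeffreys prior attains this value.
\item For fixed $0<\delta<1/d$,
\begin{equation}
R_n(\pi,\Delta_\delta)=\frac{d-r(X)}{2}\ln n+O(1).
\end{equation}
\item For each such $\delta$, a single organism attains both values.
\end{enumerate}
Here attainment is up to $O(1)$.
\end{theorem}

\begin{proof}
Part 1 follows from Propositions~\ref{prop:reduce} and~\ref{prop:conc}.

For part 2, let $w$ be uniform on the simplex $\Delta_\delta$. On
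$\Delta_\delta$ and on its image under $\pi$, all coordinates are bounded away
from zero. Cells there have diameter $O(n^{-1/2})$, and any subset of diameter
$cn^{-1/2}$ fits in a cell. The first of these facts gives (a).

For (b), let $G$ be the set of $\theta\in\Delta_\delta$ with
$\|\theta-p\|\le n^{-1/2}$. Then $w(G)\ge cn^{-(d-1)/2}$. On $G$ we have
$nD(p\|\theta)\le n\|p-\theta\|^2/\delta\le1/\delta$. Restricting the mixture
$Q_w$ to $G$ and using convexity gives $D(p^n\|Q_w)\le-\ln w(G)+1/\delta$.
So $w$ is regular.

The vector $\pi\Theta$ has a bounded density on a polytope of dimension
$r(X)-1$, and that polytope is covered by $O(n^{(r(X)-1)/2})$ cells. Hence
$J_n(w)\asymp n^{-(r(X)-1)/2}$, and Proposition~\ref{prop:reduce} gives part 2.

For part 3, use in step 4 the average of the two distributions $\rho$ from
parts 1 and 2. By Eq.~\eqref{eq:gq}, the work exceeds that of either organism
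by at most $kT\ln2$.
\end{proof}

The two terms of $\kappa(A)$ have a simple interpretation. Suppose that the
inputs in $A$ are common and the others have probability of order $n^{-1/2}$.
There are $|A|-r(A)$ ways to vary the common probabilities without changing the
output distribution. The inputs resolve each of them into about $n^{1/2}$
values.

Each rare input occurs about $n^{1/2}$ times, with fluctuations of about
$n^{1/4}$. So the inputs resolve its probability into about $n^{1/4}$ values.
Because $A$ is a cover, every output count fluctuates by about $n^{1/2}$, which
hides those differences from the outputs. The theorem shows that no other
arrangement of scales gives a larger coefficient of $\ln n$.

Call $y$ a \emph{private output} of $x$ if $x$ is the only input that can
produce it.

\begin{corollary}
\label{cor:private}
If every input has a private output, then $R_n(\pi,\Delta)=O(1)$. Otherwise
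$R_n(\pi,\Delta)\ge\frac14\ln n-O(1)$.
\end{corollary}

\begin{proof}
In the first case $X$ is the only cover, and its columns are independent, so
$\kappa=\mu=0$. If $x$ has no private output, then $X\setminus\{x\}$ is a
cover, so $\kappa\ge1/4$.
\end{proof}

\begin{example}[Deterministic maps]
Every cover has rank $|Y|$, so $X$ is the only critical cover. Hence
$R_n(\pi,\Delta)=\frac{d-|Y|}{2}\ln n+O(1)$. For $|Y|=1$ this is the known
redundancy for erasure.
\end{example}

\begin{example}[Independent columns]
\label{ex:relay}
If the columns of $\pi$ are linearly independent, then $\kappa(A)=(d-|A|)/4$.
The critical covers are those of the smallest size $d_0$, and none contains
another. So
\[
R_n(\pi,\Delta)=\frac{d-d_0}{4}\ln n+O(1),\qquad R_n(\pi,\Delta_\delta)=O(1).
\]
If all entries of $\pi$ are positive, then $d_0=1$. In particular, a relay that
flips a bit with any fixed probability in $(0,\frac12)$ has
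$R_n(\pi,\Delta)=\frac14\ln n+O(1)$. A relay that instead reports a failure
with fixed probability less than one, and never flips the bit, has bounded cost.
\end{example}

\begin{example}[A graded response]
Let $X=\{-,0,+\}$ and $Y=\{0,1\}$, with
$\pi(1\mid-)<\pi(1\mid0)<\pi(1\mid+)$. Covers with one or three elements have
$\kappa(A)=1/2$, and those with two elements have $\kappa(A)=1/4$. The column
$\pi_0$ has full support and is a strict convex combination of $\pi_-$ and
$\pi_+$. So $\{0\}\subsetneq X$ is a balanced step between critical covers, and
\[
R_n(\pi,\Delta)=\tfrac12\ln n+\ln\ln n+O(1).
\]
The second term appears because the inputs $+$ and $-$ can offset one another
at every frequency between $n^{-1/2}$ and $1$. Each factor of two in that range
contributes about the same number of hidden environments. A block-diagonal map
with $m$ such blocks has $\kappa=m/2$ and $\mu=m$, so every value of $\mu$
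occurs.
\end{example}

\section{General Implications for Biology}
\label{sec:bio}

In the model of~\cite{wolpert}, reproductive fitness is a phenotypic benefit,
determined by $p$ and $\pi$, minus the work spent. Compare two organisms with
the same behavior $\pi$: a specialist built for $p$, and a generalist that must
cope with every environment. They receive the same benefit, so over $n$ rounds
their fitnesses differ by $kT\sigma(p)$.

Theorem~\ref{thm:main} therefore gives the largest advantage that a specialist
can have over the best generalist. Per round, it is
$kT[\kappa\ln n+\mu\ln\ln n+O(1)]/n$. In this model, the second law alone
gives a long-lived organism little reason to specialize. A persistent
thermodynamic advantage per round must come from other constraints, such as
limited memory, limited time or an environment that keeps changing.

The theorem also qualifies the role of noise. Noise that raises the output
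entropy lowers the leading term $n\Omega^\pi_p$, as Wolpert emphasized. Its
effect on the cost of ignorance can go the other way. A perfect relay on $d$
symbols has $\kappa=0$. By Example~\ref{ex:relay}, an arbitrarily small fixed
probability of every kind of error raises this to $(d-1)/4$. By
Corollary~\ref{cor:private}, bounded cost does not require logical
reversibility. It requires only that every input sometimes lead to an action
that identifies it.

Finally, the two parts of the theorem show where the difficulty lies. Any
excess of $R_n(\pi,\Delta)$ over $\frac{d-r(X)}{2}\ln n+O(1)$ disappears when
all stimuli are guaranteed to be common. That excess is the price of being
ready for stimuli that are rare enough to leave no statistical trace in the
organism's behavior, but frequent enough for the organism to count.

\section{Discussion}

I have determined, up to an additive constant, the free energy needed to run
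any finite stochastic map $n$ times in an unknown i.i.d.\ environment. The lower
bound uses only the second law. The upper bound uses guided quenching processes
and a table of counts, and the same prior works for every map.

The result has several limits. I have not identified the constant term, and it
is not uniform in $\pi$. This is why $\kappa$ can jump under a small change of
$\pi$ even though that change matters only for large $n$. The analysis is
classical, concerns expected work, requires $\pi$ to be implemented exactly,
and allows quasi-static driving.

In addition, the final reset consults the output registers, as the erasure of
the input does in~\cite{wolpert}. If past outputs are no longer accessible, the
lower bound still holds. The table can then be erased without a guide, and since
there are at most $(n+1)^{d|Y|}$ tables, the dissipation is still $O(\ln n)$.
The optimal coefficient in that setting remains open, as does the extension to
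inputs that are correlated in time.

\appendix

\section*{Appendix A: Proof of Lemma~\ref{lem:cells}}

Let $K$ be the vector of counts in $n$ samples of $\theta$. A single count
$K_z$ is binomial with mean $\lambda=n\theta(z)$, and it vanishes if
$\lambda=0$. Otherwise the Chernoff bound shows that $\Pr(K_z\ge j)$ for
$j\ge\lambda$, and $\Pr(K_z\le j)$ for $0\le j\le\lambda$, are at most
\[
\exp\big[-\big(j\ln(j/\lambda)-j+\lambda\big)\big]
\le\exp\big[-(\sqrt j-\sqrt\lambda)^2\big].
\]
The last step applies $\ln t\le t-1$ with $t=\sqrt{\lambda/j}$. Hence
$\Pr(\|\sqrt K-\sqrt{n\theta}\|_\infty\ge t)\le2|Z|e^{-t^2}$, and so
\begin{equation}
\E_{\theta^n}\exp\|\sqrt K-\sqrt{n\theta}\|_\infty\le C
\label{eq:moment}
\end{equation}
uniformly in $\theta$ and $n$.

For part 1, put $f=-\|\sqrt K-\sqrt{n\nu}\|_\infty$ and $Q=\int\theta^n\,dw$.
By Eq.~\eqref{eq:moment}, $\E_{\nu^n}f\ge-C$. By the same equation and the
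triangle inequality,
\[
\E_{\theta^n}e^f\le C\exp\big(-\|\sqrt{n\theta}-\sqrt{n\nu}\|_\infty\big).
\]
The set of $\theta$ for which this distance is at most $j+1$ is covered by
$(j+1)^{|Z|}$ cells. Therefore
\[
\E_Qe^f\le CJ\sum_{j\ge0}(j+1)^{|Z|}e^{-j}\le CJ.
\]
Part 1 now follows from the variational inequality
$D(\nu^n\|Q)\ge\E_{\nu^n}f-\ln\E_Qe^f$.

For part 2, we may assume that the center $b$ is nonnegative, since replacing
a negative entry by zero does not shrink the cell. Put $u=(b+1)^2$ and
$\theta_0=u/\sum_zu_z$. For $\theta$ in the cell, $\lambda=n\theta$ satisfies
$0\le\sqrt{u_z}-\sqrt{\lambda_z}\le2$. Using $\ln t\le t-1$ twice,
\[
nD(\theta\|\theta_0)\le\sum_z\Big[\lambda_z\ln\frac{\lambda_z}{u_z}-\lambda_z+u_z\Big]
\le\sum_z\frac{(u_z-\lambda_z)^2}{u_z}\le16|Z|.
\]
Finally, $I(\Theta;Z^n)\le\int nD(\theta\|\theta_0)\,dw$. \qed

\section*{Appendix B: Concentration of a Weighted Sum of Vectors}

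Let $(v_i)_{i\in M}$ be $m$ fixed vectors in a Euclidean space. Let $s_i$ be
independent, each distributed as the square of a uniform variable on $(0,1]$,
so that its density is $1/(2\sqrt s)$. Define
\[
\Lambda(\epsilon)=\sup_{\bar v}\ \Pr\Big(\Big\|\sum_is_iv_i-\bar v\Big\|\le\epsilon\Big).
\]
By covering a ball with smaller balls, multiplying $\epsilon$ by a constant
changes $\Lambda$ by at most a constant factor.

In this appendix $r(A)$ is the rank of $(v_i)_{i\in A}$, balanced steps are
defined with $v_i$ in place of $\pi_x$, and constants may depend on the $v_i$.
Put
\[
h(A)=r(A)+\frac{m-|A|}{2},\qquad\gamma=\min_{A\subseteq M}h(A).
\]
Call $A$ \emph{tight} if $h(A)=\gamma$. The empty set is allowed. Let $\bar\mu$
be the largest number of balanced steps in a chain of tight sets.

\begin{lemma}
\label{lem:ball}
As $\epsilon\to0$, \
$\Lambda(\epsilon)\asymp\epsilon^\gamma\,[\ln(1/\epsilon)]^{\bar\mu}$.
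\end{lemma}

\begin{proof}[Proof of the upper bound]
It suffices to take $\epsilon=2^{-K}$ for an integer $K\ge1$. Fix $\bar v$, and
let $G$ be the event in the definition of $\Lambda$. Give $s_i$ the
\emph{level} $\ell_i=\min\{K,\lfloor\log_2(1/s_i)\rfloor\}$. Then
$s_i\le2^{-\ell_i}$, and $s_i>2^{-\ell_i-1}$ if $\ell_i<K$. For a vector of
levels $\ell$, put
\[
A_j=\{i:\ell_i\le j\},\qquad0\le j<K.
\]
Let $g(\ell)$ be the number of $j$ for which $A_j$ is not tight.

\emph{Step 1: the probability of one vector of levels.}
The probability that $s_i$ has level $\ell_i$ is at most $2^{-\ell_i/2}$. The
probability that it has that level and also lies in a given interval of length
$C\epsilon$ is at most $C'2^{-\ell_i/2}\,2^{-(K-\ell_i)}$. For $\ell_i<K$ this
follows from the density, and for $\ell_i=K$ from the previous bound.

Scan the indices in order of increasing level, keeping each $i$ for which $v_i$
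is independent of the vectors already kept. The resulting set $I$ satisfies
$|I\cap A_j|=r(A_j)$ for all $j$. Once the variables outside $I$ are fixed, $G$
confines each $s_i$ with $i\in I$ to an interval of length $C\epsilon$. Also,
\[
\frac12\sum_i\ell_i+\sum_{i\in I}(K-\ell_i)
=\sum_{j=0}^{K-1}\Big[\frac{m-|A_j|}{2}+r(A_j)\Big]\ge K\gamma+\frac{g(\ell)}{2},
\]
because $h$ takes values in $\frac12\mathbb Z$. Hence
\begin{equation}
\Pr(G\text{ occurs and the levels are }\ell)\le C\epsilon^\gamma\,2^{-g(\ell)/2}.
\label{eq:box}
\end{equation}

\emph{Step 2: the number of vectors of levels.}
I claim that at most $C(1+g)^{2m}K^{\bar\mu}$ vectors $\ell$ with $g(\ell)=g$
are compatible with $G$.

Let $K_0$ be a constant, chosen below. Call a set \emph{persistent} if it is
tight and equals $A_j$ for at least $K_0$ values of $j$. The $A_j$ are nested,
so they take at most $m+1$ distinct values. The number of $j$ for which $A_j$ is
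not persistent is therefore at most $g'=g+(m+1)K_0$. If no set is persistent,
then $K\le g'$, and there are at most $(g'+1)^m$ such vectors $\ell$.

Otherwise let $M_0\subsetneq\dots\subsetneq M_q$ be the persistent sets, with
$A_j=M_a$ exactly for $\alpha_a\le j\le\beta_a$. There are only boundedly many
possible chains, so fix one. The gaps before, between and after these intervals
have length at most $g'$. Therefore
\begin{align*}
0\le\ell_i&\le g' &&\text{for } i\in M_0,\\
\alpha_a-g'\le\ell_i&\le\alpha_a &&\text{for } i\in M_a\setminus M_{a-1},\ a\ge1,\\
K-g'\le\ell_i&\le K &&\text{for } i\notin M_q.
\end{align*}
So $\alpha_1,\dots,\alpha_q$ determine $\ell$ up to $(g'+1)^m$ choices. For each
of the at most $\bar\mu$ balanced steps, there are at most $K$ choices of
$\alpha_a$.

Now suppose that step $a$ is not balanced. Stiemke's theorem~\cite{stiemke}
states that if finitely many vectors have no vanishing combination with
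strictly positive coefficients, then some linear functional is nonnegative on
all of them and positive on at least one. Apply it modulo the span of
$(v_i)_{i\in M_{a-1}}$. This gives a functional $\phi$, depending only on the
pair $(M_{a-1},M_a)$, that vanishes on that span. It has $\phi(v_i)\ge0$ for all
$i\in M_a\setminus M_{a-1}$, with at least one inequality strict.

On $G$,
\[
\Big|\phi(\bar v)-\sum_{i\in M_a\setminus M_{a-1}}s_i\phi(v_i)\Big|
\le C2^{-\beta_a-1}\le C2^{-\alpha_a-K_0},
\]
since $\epsilon$ and every $s_i$ with $i\notin M_a$ are at most
$2^{-\beta_a-1}$. The sum on the left lies between $c2^{-\alpha_a}$ and
$C2^{g'-\alpha_a}$. These constants do not depend on $K_0$, and only finitely
many functionals occur. So we can choose $K_0$ to make the error at most half of
the lower bound in all cases. Then
\[
c2^{-\alpha_a}\le\phi(\bar v)\le C2^{g'-\alpha_a}.
\]
Since $\bar v$ is fixed, this leaves at most $g'+C$ choices of $\alpha_a$. As
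$q\le m$, the claim follows.

Combining the claim with Eq.~\eqref{eq:box},
\[
\Pr(G)\le C\epsilon^\gamma K^{\bar\mu}\sum_{g\ge0}(1+g)^{2m}2^{-g/2}
\le C\epsilon^\gamma K^{\bar\mu}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound]
Take a chain $M_0\subsetneq\dots\subsetneq M_q$ of tight sets with $\bar\mu$
balanced steps. Put $T_0=M_0$ and $T_a=M_a\setminus M_{a-1}$. If step $a$ is
balanced, choose $z^{(a)}\in\R^M$ that is supported on $M_a$, is positive on
$T_a$, and satisfies $\sum_iz^{(a)}_iv_i=0$. For $a=0$, and for the other steps,
let $z^{(a)}$ be the indicator of $T_a$.

Put $\zeta=\epsilon^{1/(2q+1)}$ and $\lambda_0=1/2$. For an unbalanced step put
$\lambda_a=\zeta^{2a}$. For a balanced step let $\lambda_a$ be any integer power
of $4$ in $[\zeta^{2a},\zeta^{2a-1}]$. For small $\epsilon$ there are at least
$c[\ln(1/\epsilon)]^{\bar\mu}$ choices of $(\lambda_a)$. For each choice, all
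the ratios $\lambda_{a+1}/\lambda_a$ and $\epsilon/\lambda_q$ are at most
$2\zeta$. Define
\[
s^*=\sum_a\lambda_az^{(a)},\qquad\bar v=\sum_is^*_iv_i.
\]
The vector $\bar v$ is the same for all the choices. For $i\in T_a$ we have
$s_i^*=\lambda_az_i^{(a)}(1+O(\zeta))$, and $s_i^*=0$ for $i\notin M_q$.

Choose $I\subseteq M_q$ so that, for every $a$, the set $I\cap M_a$ indexes a
basis of the span of $(v_i)_{i\in M_a}$. For $i\in T_a\setminus I$, let
$e^{(i)}\in\R^M$ be the vector that has entry $1$ at $i$, is otherwise supported
on $I\cap M_a$, and satisfies $\sum_je^{(i)}_jv_j=0$. For all other $i$, let
$e^{(i)}$ be the $i$th standard basis vector. The matrix with columns $e^{(i)}$
has determinant one.

Consider the region of points $s=s^*+\sum_iu_ie^{(i)}$ with
\[
0<u_i\le\eta\lambda_a\quad(i\in T_a\setminus I),\qquad
0<u_i\le\eta\epsilon\quad(i\in I\text{ or }i\notin M_q).
\]
Take $\eta$ to be a small constant, and then $\epsilon$ small. Throughout the
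region, $\|\sum_is_iv_i-\bar v\|\le\epsilon$. For $i\notin M_q$ we have
$0<s_i\le\eta\epsilon$. For $i\in T_a$, coordinate $i$ is perturbed only at
scales of at most $\lambda_a$, so
\[
\tfrac23\lambda_az_i^{(a)}<s_i<\tfrac43\lambda_az_i^{(a)}.
\]
Thus the region lies in $(0,1]^M$, and different choices of $(\lambda_a)$ give
disjoint regions.

Multiplying the volume of a region by a lower bound on the density there, its
probability is at least
\[
c\,\epsilon^{\,r(M_q)+(m-|M_q|)/2}\prod_a\lambda_a^{\,|T_a|/2-|T_a\cap I|}.
\]
The exponent of $\epsilon$ is $h(M_q)=\gamma$. For $a\ge1$, the equality
$h(M_a)=h(M_{a-1})$ gives $|T_a\cap I|=r(M_a)-r(M_{a-1})=|T_a|/2$. Since
$\lambda_0$ is constant, each region has probability at least
$c\epsilon^\gamma$. Summing over the regions completes the proof.
\end{proof}

\section*{Appendix C: Proof of Proposition~\ref{prop:conc}}

Put $L=\sqrt n$, $\epsilon=1/L$ and $J_n=J_n(w_J)$. For $a\in[0,\infty)^X$, let
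$F(a)=\sqrt{\pi a^2}$, where $\pi$ acts as a matrix. Then $F$ is homogeneous of
degree one, and $\|F(a)\|=\|a\|$. With $u$ uniform on the positive part of the
unit sphere,
\[
J_n=\sup_b\ \Pr\big(\|F(Lu)-b\|_\infty\le1\big).
\]

Call a cover $B$ \emph{independent} if its columns are linearly independent.
For such a $B$, let $P_B$ be the orthogonal projection onto the orthogonal
complement of their span. Let $\Lambda_B$ be the function of Appendix~B for the
vectors $v_x=P_B\pi_x$, $x\in X\setminus B$. (If $B=X$, then $\Lambda_B=1$.)

\begin{lemma}
\label{lem:cover}
$L^{d-1}J_n\asymp\max_BL^{d-|B|}\Lambda_B(\epsilon)$, where $B$ ranges over the
independent covers.
\end{lemma}

\begin{proof}[Proof of the upper bound]
Fix $b$. The points $tu$ with $L-1\le t\le L$ and $\|F(Lu)-b\|_\infty\le1$ all
lie in
\[
\mathcal A=\{a\in[0,L]^X:\|F(a)-b\|_\infty\le2\}.
\]
So $L^{d-1}\Pr(\|F(Lu)-b\|_\infty\le1)\le C\operatorname{vol}(\mathcal A)$.

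Split $\mathcal A$ into $d!$ parts according to the order of the coordinates,
and fix one part. Scan the inputs from the largest coordinate to the smallest.
Put $x$ in $B$ if $\pi_x$ is positive at some output $y(x)$ where the columns of
all earlier inputs vanish. Then $B$ is a cover. It is independent, because the
matrix $[\pi(y(x)\mid x')]_{x,x'\in B}$ is triangular with positive diagonal.

Suppose that $a$ and $a'$ lie in this part and agree outside $B$. I claim that
$|a_x-a'_x|\le C$ for all $x\in B$. Proceed by induction, backward through the
scan. Let $x\in B$ and $y=y(x)$. Only $x$ and later inputs contribute to $F_y$,
so $F_y(a)\le\sqrt d\,a_x$ and $F_y(a')\le\sqrt d\,a'_x$. Therefore
\[
|F_y(a)^2-F_y(a')^2|\le4\sqrt d\,(a_x+a'_x).
\]
For each later input $x'$, the induction hypothesis and the ordering give
$|a_{x'}^2-(a'_{x'})^2|\le C(a_x+a'_x)$. Subtracting the contributions of those
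inputs,
\[
\pi(y\mid x)\,|a_x^2-(a'_x)^2|\le C(a_x+a'_x),
\]
which proves the claim.

So, once the coordinates outside $B$ are fixed, the section of this part has
volume at most $C$. On $\mathcal A$ we have $\|\pi a^2-b^2\|\le CL$. Applying
$P_B$, the section is empty unless
\[
\Big\|\sum_{x\notin B}(a_x/L)^2v_x-L^{-2}P_B(b^2)\Big\|\le C\epsilon.
\]
The coordinates outside $B$ that satisfy this condition fill a volume of at most
$L^{d-|B|}\Lambda_B(C\epsilon)\le CL^{d-|B|}\Lambda_B(\epsilon)$. Summing over
the parts gives the upper bound.
\end{proof}

\begin{proof}[Proof of the lower bound]
Fix an independent cover $B$ and a vector $\bar v$. Let $G$ be the set of
$s\in(0,1]^{X\setminus B}$ with $\|\sum_xs_xv_x-\bar v\|\le\epsilon$. For
$x\notin B$, write $\pi_x=v_x+\sum_{x'\in B}\Gamma_{x'x}\pi_{x'}$. Put
$\Gamma_0=1+\max_{x'}\sum_x|\Gamma_{x'x}|$.

For $s\in G$ and $\xi\in[0,1]^B$, define $\lambda\in\R^X$ by
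\[
\lambda_x=s_x\quad(x\notin B),\qquad
\lambda_{x'}=\Gamma_0-\sum_{x\notin B}\Gamma_{x'x}s_x+\epsilon\xi_{x'}\quad(x'\in B).
\]
Then $1\le\lambda_{x'}\le2\Gamma_0$ for $x'\in B$, and
\[
\pi\lambda=\sum_{x\notin B}s_xv_x+\sum_{x'\in B}(\Gamma_0+\epsilon\xi_{x'})\pi_{x'}.
\]
So $\pi\lambda$ varies by only $O(\epsilon)$ as $s$ and $\xi$ vary. Because $B$
is a cover, all its entries lie between two positive constants. The same two
statements hold for the number $\sum_x\lambda_x=\sum_y(\pi\lambda)_y$.

Let $\mathcal A'$ be the set of the resulting points $a=L\sqrt\lambda$. It lies
in a spherical shell with radius $\asymp L$ and thickness $O(1)$. For its
directions $u=a/\|a\|$, the vector
$F(Lu)=L\sqrt{\pi\lambda/\sum_x\lambda_x}$ varies by $O(1)$, so these
directions correspond to boundedly many output cells. Hence
$\operatorname{vol}(\mathcal A')\le CL^{d-1}J_n$.

On the other hand, the coordinates outside $B$ fill a volume
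$L^{d-|B|}\Pr(G)$. For each value of them, the coordinates in $B$ fill a box
whose sides are at least $cL\epsilon=c$. Hence
$\operatorname{vol}(\mathcal A')\ge cL^{d-|B|}\Pr(G)$. Taking the supremum over
$\bar v$ gives the lower bound.
\end{proof}

It remains to combine Lemmas~\ref{lem:ball} and~\ref{lem:cover}. Fix an
independent cover $B$. The subsets of $X\setminus B$ are the sets $A\setminus B$
with $A\supseteq B$, and every such $A$ is a cover. The vectors
$(v_x)_{x\in A\setminus B}$ have rank $r(A)-|B|$, where $r$ again refers to the
columns of $\pi$. So the function $h$ of Appendix~B satisfies
\[
d-|B|-h(A\setminus B)=d-r(A)-\frac{d-|A|}{2}=2\kappa(A).
\]
Moreover, a step is balanced for the vectors $v_x$ exactly when the
corresponding step between covers is balanced for the columns of $\pi$.

If $B$ lies in no critical cover, Lemma~\ref{lem:ball} gives
$L^{d-|B|}\Lambda_B(\epsilon)=o(n^\kappa)$. Otherwise the tight sets correspond
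exactly to the critical covers that contain $B$. In that case
\[
L^{d-|B|}\Lambda_B(\epsilon)\asymp n^\kappa(\ln n)^{\mu_B},
\]
where $\mu_B$ is the largest number of balanced steps in a chain of those
covers.

Finally, every cover contains an independent cover. Indeed, a basis chosen from
its columns has the same span, so the basis vectors cannot all vanish at any
output. Applying this to the smallest member of a chain shows that
$\max_B\mu_B=\mu$. Lemma~\ref{lem:cover} now gives
$n^{(d-1)/2}J_n\asymp n^\kappa(\ln n)^\mu$. \qed

\end{document}
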